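\documentclass[10pt]{article}
\usepackage{mathpazo}
\usepackage{latexsym}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lemma}[thm]{Lemma}

\numberwithin{equation}{section}
\newenvironment{proof}{\noindent\textbf{Proof:}}{$\Box$\medskip}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cat}{{}^{\frown}}

\title{Points of upper semicontinuity and the game for limsup functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Elekes, Flesch, Kiss, Nagy, Po\'or and Predtetchinski introduced a game $\Gamma(f)$ in which Player II has a winning strategy exactly when $f$ is a limsup function, and asked for which $f$ Player I has one. We show that Player I has a winning strategy if and only if the restriction of $f$ to some Cantor set is upper semicontinuous at only countably many points. No assumption is made on the definability of $f$, on its range, or on the size of the underlying tree.
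\end{abstract}

\tableofcontents\medskip

\section{Introduction}
Fix a non-empty set $A$, which may be uncountable, and a non-empty pruned tree $T$ on $A$. Let $X$ be the space of infinite branches of $T$. To each function $f : X \to \R$, Elekes, Flesch, Kiss, Nagy, Po\'or and Predtetchinski \cite{EFKNPP} associate the following game $\Gamma(f)$:
\begin{center}
\begin{tabular}{cccccc}
{\rm I}& $x_{0}$ &         & $x_{1}$ &         & $\cdots$\\
{\rm II} &         & $v_{0}$ &         & $v_{1}$ & $\cdots$
\end{tabular}
\end{center}
Player I spells out a branch $x = (x_0,x_1,\dots) \in X$, and Player II answers each letter with a real number. The run is won by Player II if $\limsup v_n = f(x)$, and by Player I otherwise. A winning strategy of Player II amounts to a function $u : T \to \R$ with $f(x) = \limsup u(x_0,\dots,x_n)$ for all $x \in X$. When such a $u$ exists, $f$ is called a \textit{limsup function}.

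The main results of \cite{EFKNPP} on this game concern Player I, and they assume that $A$ is countable. They involve the following condition of Hurewicz type:
\begin{enumerate}[label={\rm[H]}]
\item There are $r \in \R$ and a Cantor set $C \subseteq X$ such that $C \cap \{f \ge r\}$ is countable and dense in $C$.
\end{enumerate}
Condition [H] gives Player I a winning strategy. The converse holds if the range of $f$ has no infinite strictly increasing sequence, and also if all the sets $\{f \ge r\}$ are co-analytic, but it fails in general \cite[Theorems 3.3, 3.6, 3.7 and 3.9]{EFKNPP}. The problem of describing the functions for which Player I has a winning strategy is posed there as Question 3.12, and the case of an uncountable $A$ is raised in Remark 4.5.

We settle both. Our main result, Theorem \ref{thm.main}, says that for every $A$ and every $f$,
\begin{quote}
\textit{Player I has a winning strategy in $\Gamma(f)$ if and only if there is a Cantor set $C \subseteq X$ such that $f|_C$ is upper semicontinuous at only countably many points.}
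\end{quote}
Equivalently, either [H] holds, or the restriction of $f$ to some Cantor set is upper semicontinuous at no point. Neither alternative can be omitted. The criterion is a one-sided counterpart of Baire's description of the functions that are not of Baire class 1, with points of upper semicontinuity in place of points of continuity. The main step of the proof extracts a closed set from an arbitrary winning strategy, by computing a least fixed point at each position of the game.

Both converse theorems of \cite{EFKNPP} follow in a few lines, and the second one improves: [H] is necessary as soon as $f$ has the Baire property on each Cantor set. We also determine the ranges for which a criterion with a single threshold $r \in (-\infty,+\infty]$ is enough. Finally, we remove the countability of $A$ from the determinacy result of \cite{EFKNPP}, and we extend the main theorem to functions on arbitrary metric spaces.

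Games for Baire class 1 functions have been studied by Duparc \cite{Duparc}, Carroy \cite{Carroy} and Kiss \cite{Kiss}, and later by Balcerzak, Natkaniec and Szuca \cite{BNS} and by Notaro \cite{Notaro}. On Polish spaces those games are determined for every function, so the winning strategies of one player account for those of the other. This is not so for $\Gamma(f)$, see \cite[Theorem 3.2]{EFKNPP}. For Wadge games of general multivalued problems, Brattka \cite{Brattka} characterizes the existence of a winning strategy for Player I by reducibility from a diagonal problem. Our criterion is of a different kind, as it refers only to restrictions of $f$. We know of no progress on the question since \cite{EFKNPP}.

The topological conditions are compared in Section \ref{secn.top}, and the main theorem is proved in Section \ref{secn.game}. Section \ref{secn.threshold} deals with single thresholds, and Section \ref{secn.general} with determinacy and with metric spaces.

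\section{Points of upper semicontinuity}\label{secn.top}
The length of a finite sequence $s$ is denoted by $|s|$, and $x|n$ stands for $(x_0,\dots,x_{n-1})$. The cylinders $O(s) = \{x \in X : x \text{ extends } s\}$, $s \in T$, are clopen and form a base of a completely metrizable topology on $X$. A \textit{Cantor set} is a homeomorphic copy of $2^{\N}$. We abbreviate $\{x : f(x) \ge r\}$ to $\{f \ge r\}$, and similarly for other inequalities.

Let $Z$ be a topological space and $h : Z \to \R$. The \textit{upper envelope} of $h$ is the function
\[h^*(z) = \inf\Big\{\sup_{V} h : V \text{ is a neighbourhood of } z\Big\} \in (-\infty,+\infty].\]
It is upper semicontinuous and satisfies $h \le h^*$. The set of points of upper semicontinuity of $h$ is
\[U(h) = \{z \in Z : h(z) = h^*(z)\}.\]
For a restriction $h|_C$, both notions refer to the subspace topology of $C$. Recall that an upper semicontinuous function $\psi : Z \to [-\infty,+\infty]$ is continuous at every point outside a meagre set, namely the union of the boundaries of the closed sets $\{\psi \ge q\}$, $q \in \Q$.

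\begin{thm}\label{thm.top}
For every $f : X \to \R$ the following are equivalent:
\begin{enumerate}[label={\rm[S\arabic*]}]
\item \label{S.closed} There is a non-empty closed set $C \subseteq X$ such that $U(f|_C)$ is meagre in $C$.
\item \label{S.map} There are a non-empty completely metrizable space $Z$ and a continuous map $g : Z \to X$ such that $U(f \circ g)$ is meagre in $Z$.
\item \label{S.cantor} There is a Cantor set $C \subseteq X$ such that $U(f|_C)$ is countable.
\item \label{S.two} Either {\rm [H]} holds, or there is a Cantor set $C \subseteq X$ such that $U(f|_C) = \emptyset$ and $(f|_C)^*$ is continuous.
\end{enumerate}
\end{thm}

If $r$ and $C$ are as in [H], then $(f|_C)^* \ge r$, so $U(f|_C) \subseteq C \cap \{f \ge r\}$ is countable. Hence \ref{S.two} implies \ref{S.cantor}. Clearly \ref{S.cantor} implies \ref{S.closed}, and \ref{S.closed} implies \ref{S.map}. The two remaining implications need some preparation. The first lemma isolates the construction familiar from the theorems of Hurewicz and of Kechris, Louveau and Woodin (see Kechris \cite[Theorems 21.18 and 21.22]{Kechris}, and Carroy, Miller and Soukup \cite{CMS}).

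\begin{lemma}\label{l.scheme}
Let $Z$ be a non-empty completely metrizable space, $Y$ a metric space, and $g : Z \to Y$ a continuous map that is not constant on any non-empty open set. Suppose that a point $d(V,k) \in \overline{g(V)}$ is given for each non-empty open $V \subseteq Z$ and each $k \in \N$. Then there are a Cantor set $C \subseteq Y$ and a countable dense subset $D$ of $C$ such that:
\begin{enumerate}[label={\rm(\alph*)}]
\item every point of $D$ is of the form $d(V,k)$;
\item for every $x \in C \setminus D$ there are $z \in Z$ and open neighbourhoods $V_0,V_1,\dots$ of $z$ such that $g(z) = x$, and the points $d(V_k,k)$ belong to $D$ and converge to $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a complete compatible metric on $Z$. We choose non-empty open sets $V_s \subseteq Z$ for $s \in \N^{<\N}$ so that, with $d_s = d(V_s,|s|)$ and $F_s = \overline{g(V_s)}$,
\begin{enumerate}[label={\rm(\roman*)}]
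\item $\overline{V_{s \cat i}} \subseteq V_s$, and both $V_s$ and $F_s$ have diameter at most $2^{-|s|}$;
\item the sets $F_{s \cat i}$, $i \in \N$, are pairwise disjoint and do not contain $d_s$, and $F_{s \cat i}$ lies in the ball of radius $2^{-i}$ around $d_s$.
\end{enumerate}
Any sufficiently small non-empty open set will do as $V_\emptyset$. Suppose $V_s$ has been chosen. The set $g^{-1}(d_s)$ is nowhere dense, so $d_s$ is in the closure of $g(V_s) \setminus \{d_s\}$. Pick $z_i \in V_s$ such that the distances $\delta_i$ from $g(z_i)$ to $d_s$ satisfy $0 < \delta_{i+1} < \delta_i/2$ and $\delta_0 < 1$. Sufficiently small open neighbourhoods $V_{s \cat i}$ of the points $z_i$ are then as required.

Let $D = \{d_s : s \in \N^{<\N}\}$ and $C = \overline{D}$. Let $C_s \subseteq F_s$ be the closure of $\{d_t : t \text{ extends } s\}$, where $t = s$ is allowed. By (ii) we have a disjoint union
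\begin{equation}\label{eqn.split}
C_s = \{d_s\} \cup \bigcup_{i \in \N} C_{s \cat i},
\end{equation}
in which each $C_{s \cat i}$ is relatively clopen. In particular every $C_s$ is clopen in $C$. For $b \in \N^\N$ let $z_b$ be the unique point of $\bigcap_k V_{b|k}$. Then $g(z_b)$ is the unique point of $\bigcap_k F_{b|k}$, and it is the limit of the points $d_{b|k}$. By \eqref{eqn.split}, every point of $C \setminus D$ is of the form $g(z_b)$. This gives (a) and (b).

It remains to see that $C$ is a Cantor set. Take an open cover of $C$. A member of the cover containing $d_s$ contains all but finitely many of the sets $C_{s \cat i}$. So if there were no finite subcover, we would find $b \in \N^\N$ such that no $C_{b|k}$ is finitely covered. This is impossible, since a member containing $g(z_b)$ contains $C_{b|k}$ for large $k$. Thus $C$ is compact. It has no isolated point, because $d_s \ne d_{s \cat i} \to d_s$ as $i \to \infty$. The clopen sets $C_{b|k}$ form a neighbourhood base at $g(z_b)$, and the clopen sets $C_s \setminus \bigcup_{i<n} C_{s \cat i}$ form one at $d_s$. So $C$ is zero-dimensional, and Brouwer's theorem \cite[Theorem 7.4]{Kechris} applies.
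\end{proof}

\begin{lemma}\label{l.transfer}
Let $Z$ be a non-empty completely metrizable space, $Y$ a metric space, $g : Z \to Y$ continuous, and $e : Y \to \R$ arbitrary. Put $h = e \circ g$, and suppose that $G$ is a dense $G_\delta$ subset of $Z$ disjoint from $U(h)$. Then there is a Cantor set $C \subseteq g(Z)$ such that for all but countably many $x \in C$ there is $z \in G$ with
\[g(z) = x \quad\text{and}\quad (e|_C)^*(x) \ge h^*(z).\]
In particular, $U(e|_C)$ is countable.
\end{lemma}
\begin{proof}
We apply Lemma \ref{l.scheme} to the completely metrizable space $G$ and the map $g|_G$. Let $W \subseteq Z$ be non-empty and open. If $g$ were constant on $W \cap G$, then $g$ and $h$ would be constant on $W$. This would give $W \subseteq U(h)$, although $W$ meets $G$.

Given a non-empty relatively open $V \subseteq G$ and $k \in \N$, let $\overline{V}$ be the closure of $V$ in $Z$, and pick $y \in \overline{V}$ with
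\[h(y) > \min\Big\{k, \sup_{\overline{V}} h\Big\} - 2^{-k}.\]
Set $d(V,k) = g(y)$, a point of $\overline{g(V)}$. As $G$ is dense, $\overline{V}$ is a neighbourhood in $Z$ of each point of $V$. Therefore
\begin{equation}\label{eqn.high}
e(d(V,k)) > \min\{k, h^*(z)\} - 2^{-k} \quad\text{for all } z \in V.
\end{equation}

Let $C$ and $D$ be given by Lemma \ref{l.scheme}; then $C \subseteq g(Z)$. For $x \in C \setminus D$ take $z \in G$ and $V_0,V_1,\dots$ as in part (b) of that lemma. By \eqref{eqn.high},
\[(e|_C)^*(x) \ge \limsup_{k \to \infty} e(d(V_k,k)) \ge h^*(z) > h(z) = e(x),\]
as required.
\end{proof}

The next fact is essentially \cite[Remark 3.4]{EFKNPP}.

\begin{lemma}\label{l.meagre}
If $K \subseteq X$ is non-empty and closed, and $K \cap \{f \ge r\}$ is meagre and dense in $K$, then {\rm [H]} holds.
\end{lemma}
\begin{proof}
Use Lemma \ref{l.transfer} with $Z = Y = K$, the identity map, the indicator function $e$ of $K \cap \{f \ge r\}$, and a dense $G_\delta$ subset $G$ of $K$ on which $f < r$. Note that $e^* = 1$ everywhere, while $e = 0$ on $G$. We obtain a Cantor set $C$ in which all but countably many points lie both in $G$ and in the closure of $C \cap \{f \ge r\}$. So $C \cap \{f \ge r\}$ is countable and dense in $C$.
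\end{proof}

\noindent\textsc{Proof that \ref{S.map} implies \ref{S.cantor}:} By the Baire category theorem, $Z \setminus U(f \circ g)$ contains a dense $G_\delta$ set. Now apply Lemma \ref{l.transfer} with $e = f$. $\Box$\bigskip

\noindent\textsc{Proof that \ref{S.cantor} implies \ref{S.two}:} Suppose that [H] fails, and let $K$ be a Cantor set with $U(f|_K)$ countable. Put $\psi = (f|_K)^*$. Choose a dense $G_\delta$ subset $G$ of $K$ that avoids $U(f|_K)$ and consists of points of continuity of $\psi$. Thus $f < \psi$ on $G$.

We claim that $(f|_G)^* = \psi$ on $G$. If not, there are $z \in G$ and $r \in \R$ with $(f|_G)^*(z) < r < \psi(z)$. Then $z$ has a clopen neighbourhood $W$ in $K$ such that $f < r$ on $W \cap G$ and $\psi > r$ on $W$. The set $W \cap \{f \ge r\}$ is meagre in $W$ by the first property, and dense in $W$ by the second. Lemma \ref{l.meagre} yields [H], a contradiction.

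It follows that $U(f|_G) = \emptyset$. Lemma \ref{l.transfer}, applied with $Z = G$ and the inclusion map, gives a Cantor set $C \subseteq G$ such that $(f|_C)^* \ge \psi$ on a dense subset of $C$. The left side is upper semicontinuous and the right side is continuous on $C$, so the inequality holds on all of $C$. The reverse inequality holds because $C \subseteq K$. Hence $(f|_C)^* = \psi|_C$ is continuous and exceeds $f$ at every point of $C$. $\Box$

\section{Winning strategies of Player I}\label{secn.game}
We can now state the answer to \cite[Question 3.12]{EFKNPP}.

\begin{thm}\label{thm.main}
Let $f : X \to \R$ be arbitrary. Player I has a winning strategy in $\Gamma(f)$ if and only if $f$ satisfies the equivalent conditions of Theorem \ref{thm.top}.
\end{thm}

We start with sufficiency. The strategy is an adaptation of the one in \cite[Theorem 3.3]{EFKNPP}, with the upper envelope taking the place of the fixed threshold.

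\begin{lemma}\label{l.sufficient}
If {\rm\ref{S.closed}} holds, then Player I has a winning strategy in $\Gamma(f)$.
\end{lemma}
\begin{proof}
Let $C$ be as in \ref{S.closed}, and cover $U(f|_C)$ by closed nowhere dense subsets $S_0,S_1,\dots$ of $C$. Player I plays in phases $k = 0,1,\dots$. At the beginning of phase $k$, his earlier moves form a sequence $s_k$ with $O(s_k) \cap C \ne \emptyset$, where $s_0$ is empty. He selects a proper extension $t_k$ of $s_k$ such that $O(t_k) \cap C$ is non-empty and disjoint from $S_k$. He sets
\[a_k = \min\Big\{k, \sup_{O(t_k) \cap C} f\Big\} - 2^{-k},\]
and picks $y(k) \in O(t_k) \cap C$ with $f(y(k)) > a_k$. During the phase he plays $x_n = y(k)_n$. The phase ends after the first round $n \ge |t_k|$ in which $v_n > a_k$, if there is such a round.

Let $x$ be the resulting branch. If some phase $k$ never ends, then $x = y(k)$ and $\limsup v_n \le a_k < f(x)$.

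Suppose that every phase ends. Then $x$ extends every $t_k$, so $x = \lim y(k) \in C$, and $x$ belongs to no $S_k$. Hence $f(x) < (f|_C)^*(x)$. Since $O(t_k)$ is a neighbourhood of $x$, we have $a_k \ge \min\{k,(f|_C)^*(x)\} - 2^{-k}$. Player II has exceeded $a_k$ during phase $k$, so $\limsup v_n \ge (f|_C)^*(x) > f(x)$. In both cases Player I wins.
\end{proof}

Necessity rests on the following lemma, which does not mention $X$. Let $Q = \Q \cup \{-\infty\}$ carry the discrete topology, so that $Q^\N$ is a Polish space.

\begin{lemma}\label{l.key}
Suppose that $h : Q^\N \to \R$ satisfies $h(v) \ne \limsup v_n$ for every $v \in Q^\N$. Then there is a non-empty closed set $Z \subseteq Q^\N$ such that $U(h|_Z)$ is meagre in $Z$.
\end{lemma}

Think of $v$ as the play of Player II, and of $h(v)$ as the value of $f$ at the reply of Player I. At each position we find the least number $c$ such that keeping all future moves at most $c$ forces $h(v) \le c$. The set $Z$ consists of the plays that always respect the current bound.\medskip

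\begin{proof}
For $p \in Q^{<\N}$ and $c \in [-\infty,+\infty]$ let
\[B(p,c) = \{v \in Q^\N : v \text{ extends } p, \text{ and } v_n \le c \text{ for all } n \ge |p|\}, \qquad M(p,c) = \sup_{B(p,c)} h.\]
The set $B(p,c)$ contains $p \cat (-\infty,-\infty,\dots)$, so it is non-empty. The function $c \mapsto M(p,c)$ is non-decreasing. As in the Knaster--Tarski fixed point theorem \cite{Tarski}, put
\[\kappa(p) = \inf\{c \in [-\infty,+\infty] : M(p,c) \le c\}.\]
Whenever $M(p,c) \le c$, we have $M(p,\kappa(p)) \le M(p,c) \le c$. Taking the infimum over these $c$ gives the first of the following statements, and the second holds by definition:
\begin{align}
M(p,\kappa(p)) &\le \kappa(p), \label{eqn.below}\\
M(p,c) &> c \quad\text{for all } c < \kappa(p). \label{eqn.above}
\end{align}
If $q \in Q$ and $q \le \kappa(p)$, then $B(p \cat q,\kappa(p)) \subseteq B(p,\kappa(p))$, and \eqref{eqn.below} yields
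\begin{equation}\label{eqn.monotone}
\kappa(p \cat q) \le \kappa(p).
\end{equation}

Let $S$ be the tree of those $p \in Q^{<\N}$ for which $p_n \le \kappa(p|n)$ for all $n < |p|$, and let $Z$ be the closed set of its infinite branches. For $p \in S$ let $Z_p$ be the set of $v \in Z$ extending $p$. It is non-empty, since it contains $p \cat (-\infty,-\infty,\dots)$. In particular $Z \ne \emptyset$.

For $v \in Z$, the sequence $\kappa(v|n)$ is non-increasing by \eqref{eqn.monotone}. Call its limit $\gamma(v)$. The function $\gamma$ is upper semicontinuous on $Z$, being an infimum of continuous functions. For $m \ge n$ we have $v_m \le \kappa(v|m) \le \kappa(v|n)$, that is, $v \in B(v|n,\kappa(v|n))$. Together with \eqref{eqn.below} this shows that
\begin{equation}\label{eqn.upper}
h(v) \le \gamma(v) \quad\text{and}\quad \limsup v_n \le \gamma(v) \qquad\text{for all } v \in Z.
\end{equation}

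We now bound $\limsup v_n$ and $(h|_Z)^*(v)$ from below for a generic $v \in Z$. Fix $q \in \Q$. Let $V_q$ be the interior in $Z$ of the closed set $\{\gamma \ge q\}$, and let $N_q = \{\gamma \ge q\} \setminus V_q$, which is nowhere dense in $Z$.

Consider any $p \in S$ with $Z_p \subseteq V_q$. If $p' \in S$ extends $p$ or equals $p$, then any $w \in Z_{p'}$ gives $\kappa(p') \ge \gamma(w) \ge q$. So $p' \cat q' \in S$ for every $q' \in Q$ with $q' \le q$. By induction we conclude that
\begin{equation}\label{eqn.box}
\kappa(p) \ge q \quad\text{and}\quad B(p,q) \subseteq Z_p.
\end{equation}

This has two consequences. First, for every $c < q$, \eqref{eqn.box} and \eqref{eqn.above} give $\sup_{Z_p} h \ge M(p,c) > c$. Hence $\sup_{Z_p} h \ge q$ for every such $p$, and so
\begin{equation}\label{eqn.envelope}
(h|_Z)^* \ge q \quad\text{on } V_q.
\end{equation}
Second, every such $Z_p$ contains $p \cat (q,q,\dots)$. For each $m$, the set $\{v \in V_q : v_n < q \text{ for all } n \ge m\}$ is therefore closed in $V_q$ and has empty interior. It follows that
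\[N_q' = \{v \in V_q : \limsup v_n < q\}\]
is meagre in $Z$.

Take $v \in Z$ outside the meagre set $\bigcup_{q \in \Q} (N_q \cup N_q')$. For every rational $q < \gamma(v)$ we have $v \in V_q$, hence $\limsup v_n \ge q$ and, by \eqref{eqn.envelope}, $(h|_Z)^*(v) \ge q$. In view of \eqref{eqn.upper},
\[h(v) \le \gamma(v) = \limsup v_n \le (h|_Z)^*(v).\]
The first inequality is strict by the hypothesis on $h$. Thus $v \notin U(h|_Z)$.
\end{proof}

\noindent\textsc{Proof of Theorem \ref{thm.main}:} One direction is Lemma \ref{l.sufficient}. For the other, let $\sigma$ be a winning strategy of Player I. For $v \in Q^\N$, let $g(v) \in X$ be the branch produced by $\sigma$ against the real moves $\max\{v_n,-n\}$, $n \in \N$. Each coordinate of $g(v)$ depends on finitely many coordinates of $v$, so $g$ is continuous. Since $\sigma$ is winning,
\[f(g(v)) \ne \limsup \max\{v_n,-n\} = \limsup v_n.\]
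Lemma \ref{l.key}, applied to $h = f \circ g$, gives a non-empty closed set $Z \subseteq Q^\N$ such that $g|_Z$ witnesses \ref{S.map}. $\Box$

\section{When a single threshold suffices}\label{secn.threshold}
We first return to condition [H]. Part (a) below is \cite[Theorem 3.6]{EFKNPP}, now for an arbitrary $A$ and without the Kechris--Louveau--Woodin theorem. Part (b) extends \cite[Theorem 3.7]{EFKNPP}, since co-analytic subsets of a Cantor set have the Baire property \cite[Theorem 21.6]{Kechris}.

\begin{cor}\label{cor.H}
Assume one of the following:
\begin{enumerate}[label={\rm(\alph*)}]
\item the range of $f$ has no infinite strictly increasing sequence;
\item for every Cantor set $C \subseteq X$, the function $f|_C$ has the Baire property.
\end{enumerate}
Then Player I has a winning strategy in $\Gamma(f)$ if and only if {\rm [H]} holds.
\end{cor}
\begin{proof}
By Theorem \ref{thm.main}, it is enough to treat the second alternative of \ref{S.two}. So let $C$ be a Cantor set on which $\psi = (f|_C)^*$ is continuous and $f < \psi$.

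Under (a), $f$ attains a maximum on $C$. At a point where it does, $f = \psi$, so this alternative cannot occur.

Under (b), there is a dense $G_\delta$ subset $G$ of $C$ such that $f|_G$ is continuous \cite[Theorem 8.38]{Kechris}. Pick $z \in G$ and $r \in \R$ with $f(z) < r < \psi(z)$. For a small clopen neighbourhood $W$ of $z$ in $C$, we have $f < r$ on $W \cap G$ and $\psi > r$ on $W$. Then $W \cap \{f \ge r\}$ is meagre and dense in $W$, and [H] follows from Lemma \ref{l.meagre}.
\end{proof}

\begin{rem}\rm
Under $V = L$ there is a function on $\N^\N$ with co-analytic graph for which Player I has a winning strategy although [H] fails \cite[Theorem 3.11]{EFKNPP}. It is noted there that Projective Determinacy excludes such examples with projective graph. By Corollary \ref{cor.H}(b), it is enough that all projective sets have the Baire property. Shelah \cite{Shelah} proved this statement consistent relative to ZFC, so no large cardinals are needed.
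\end{rem}

One might hope to repair [H] by letting the threshold be approached from below, and allowing it to be infinite:
\begin{enumerate}[label={\rm[H$'$]}]
\item There are $r \in (-\infty,+\infty]$ and a Cantor set $C \subseteq X$ such that $C \cap \{f \ge r\}$ is countable, and $C \cap \{f > s\}$ is dense in $C$ for every real $s < r$.
\end{enumerate}
Condition [H] implies [H$'$]. In turn [H$'$] implies \ref{S.cantor}, since it gives $(f|_C)^* \ge r$. We now identify the ranges for which [H$'$] is necessary.

\begin{thm}\label{thm.range}
Let $R \subseteq \R$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $\overline{R}$ is countable and $f : X \to R$, then Player I has a winning strategy in $\Gamma(f)$ if and only if {\rm [H$'$]} holds.
\item If $\overline{R}$ is uncountable, then there is $f : 2^\N \to R$ with countable range such that Player I has a winning strategy in $\Gamma(f)$, but {\rm [H$'$]} fails.
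\end{enumerate}
\end{thm}
\begin{proof}
(a) Again only the second alternative of \ref{S.two} needs attention. The continuous function $(f|_C)^*$ takes its values in the countable set $\overline{R} \cup \{+\infty\}$. By the Baire category theorem, it equals a constant $r$ on some non-empty clopen subset $W$ of $C$. Then $f < r$ on $W$ and $(f|_W)^* = r$, so $r$ and $W$ witness [H$'$].

(b) Let $R_0$ be a countable dense subset of $R$. Only countably many points of $\overline{R}$ are isolated from the left in $\overline{R}$. The other points of $\overline{R}$ form an uncountable Borel set, which contains a Cantor set $P$. Thus $R_0$ meets $(t - \varepsilon,t)$ for all $t \in P$ and $\varepsilon > 0$. Fix a homeomorphism $\psi : 2^\N \to P$.

By the usual transfinite construction of Bernstein sets, partition $2^\N$ into sets $B_0,B_1,\dots$, each of which meets every Cantor subset of $2^\N$. A Cantor set splits into continuum many Cantor sets, so all these intersections are uncountable. For $x \in B_n$ choose
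\[f(x) \in R_0 \cap (\psi(x) - 2^{-n}, \psi(x)).\]
For every Cantor set $C \subseteq 2^\N$, each $B_n \cap C$ is dense in $C$, and hence $(f|_C)^* = \psi|_C$. So $U(f|_C) = \emptyset$, and Player I has a winning strategy.

Suppose that $r$ and $C$ witness [H$'$]. Then $\psi \ge r$ on $C$. As $\psi$ is continuous and injective, there are $n \in \N$ and a non-empty clopen subset $W$ of $C$ such that $\psi > r + 2^{-n}$ on $W$. But then the uncountable set $W \cap B_n$ is contained in $C \cap \{f \ge r\}$, a contradiction.
\end{proof}

\begin{rem}\rm
Both alternatives of \ref{S.two} are needed. The function just constructed satisfies only the second. The indicator function of a countable dense subset of $2^\N$ satisfies only the first, because it attains a maximum on every Cantor set. Theorem \ref{thm.range}(b) also shows that the envelope in the second alternative cannot always be made constant, even for a rational-valued $f$.
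\end{rem}

\section{Determinacy and general domains}\label{secn.general}
To describe when $\Gamma(f)$ is determined, we need the characterization for Player II as well. For countable $A$ it is contained in \cite[Theorem 2.1 and Lemma 3.1]{EFKNPP}. We include a direct proof that works for every $A$.

\begin{lemma}\label{l.II}
Player II has a winning strategy in $\Gamma(f)$ if and only if $\{f \ge r\}$ is a $G_\delta$ set for every $r \in \R$.
\end{lemma}
\begin{proof}
If a winning strategy of Player II answers $s$ with $u(s)$, then
\[\{f \ge r\} = \bigcap_{m \ge 1} \bigcup_{n \ge m} \{x \in X : u(x|n) > r - 2^{-m}\}\]
is a $G_\delta$ set.

Conversely, enumerate $\Q$ as $q_0,q_1,\dots$, and write $\{f \ge q_j\} = \bigcap_m W_{j,m}$ with open sets $X = W_{j,0} \supseteq W_{j,1} \supseteq \cdots$. For $s \in T$, let $m_k(s)$ be the largest $m \le |s|$ such that $O(s) \subseteq W_{j,m}$ for all $j \le k$ with $q_j \le q_k$. Along a branch $x$, the sequence $m_k(x|n)$ is non-decreasing in $n$, and it is unbounded exactly when $f(x) \ge q_k$. Say that $k$ is \textit{active} at $x|n$, where $n \ge 1$, if
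\[m_k(x|n) > \max\{k, m_k(x|(n-1))\}.\]
This forces $k < n$. Player II answers $x|n$ with the largest $q_k$ for which $k$ is active, or with $-n$ if no index is active.

Every $k$ with $q_k \le f(x)$ is active infinitely often, so $\limsup v_n \ge f(x)$. Now let $q_j > f(x)$, and pick $m$ with $x \notin W_{j,m}$. An index $k \ge \max\{j,m\}$ with $q_k \ge q_j$ is never active, since $m_k(x|n) < m \le k$. Each of the finitely many other indices $k$ with $q_k \ge q_j$ is active only finitely often. Hence $\limsup v_n \le q_j$, and the strategy is winning.
\end{proof}

Combining this with Theorem \ref{thm.main}, we obtain:

\begin{cor}
The game $\Gamma(f)$ fails to be determined if and only if some set $\{f \ge r\}$ is not $G_\delta$, and $U(f|_C)$ is uncountable for every Cantor set $C \subseteq X$.
\end{cor}

Call $f$ \textit{semi-Borel} if each set $\{f < r\}$ is Souslin, that is, the projection to $X$ of a closed subset of $X \times \N^\N$. For countable $A$ this agrees with the terminology of \cite{EFKNPP}. Every Borel function is semi-Borel, and every semi-Borel function satisfies condition (b) of Corollary \ref{cor.H}.

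The next theorem extends \cite[Corollary 3.8]{EFKNPP} to all $A$. It requires the Hurewicz theorem in a non-separable space. Theorems of this type are known; see Holick\'y, Zaj\'i\v{c}ek and Zelen\'y \cite{HZZ}, who discuss one due to Michalewski and Pol. For completeness we derive what we need from Lemma \ref{l.scheme} by the standard argument.

\begin{thm}\label{thm.determined}
For every $A$ and every semi-Borel $f : X \to \R$, the game $\Gamma(f)$ is determined.
\end{thm}
\begin{proof}
Suppose that Player II has no winning strategy. By Lemma \ref{l.II}, some set $P = \{f < r\}$ is not $F_\sigma$. Write $P = \pi(F)$, where $F \subseteq X \times \N^\N$ is closed and $\pi$ is the projection to $X$. Call a subset of $F$ \textit{small} if its projection is contained in an $F_\sigma$ subset of $P$. A countable union of small sets is small, and $F$ is not small.

The sets $F_{s,t} = \{(x,y) \in F : x \text{ extends } s,\ y \text{ extends } t\}$ form a base of $F$. Fix $n \in \N$ and $t \in \N^{<\N}$. For each $s$ of length $n$ with $F_{s,t}$ small, cover $\pi(F_{s,t})$ by closed sets $H_{s,m} \subseteq P \cap O(s)$, $m \in \N$. The cylinders of length $n$ partition $X$ into open sets, so $\bigcup_s H_{s,m}$ is closed for each $m$. Hence the union of these sets $F_{s,t}$ is small. There are countably many pairs $(n,t)$, so the union $E$ of all small basic sets is small.

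Thus $Z = F \setminus E$ is non-empty and closed. No non-empty relatively open $V \subseteq Z$ is small, for otherwise a basic set meeting $Z$ and contained in $V \cup E$ would be small. In particular $\overline{\pi(V)}$ is not contained in $P$. So $\pi$ is not constant on $V$, and we may pick $d(V,k) \in \overline{\pi(V)} \setminus P$. Lemma \ref{l.scheme} gives a Cantor set $C$ and a countable dense subset $D$ of $C$ with $D \cap P = \emptyset$ and $C \setminus D \subseteq P$. Then [H] holds, and Player I has a winning strategy by Theorem \ref{thm.main}.
\end{proof}

Finally, the tree itself can be dispensed with. Let $(Y,\rho)$ be a non-empty metric space, not necessarily separable or complete, and let $f : Y \to \R$. In the game $\Gamma_Y(f)$, Player I moves as in the game of Kiss \cite{Kiss}: he plays points $y_n \in Y$ with $\rho(y_n,y_{n+1}) \le 2^{-n}$. Player II answers with real numbers $v_n$. Player I wins if $y_n$ converges to a point $y \in Y$ and $f(y) \ne \limsup v_n$.

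\begin{thm}
Player I has a winning strategy in $\Gamma_Y(f)$ if and only if there is a Cantor set $C \subseteq Y$ such that $U(f|_C)$ is countable.
\end{thm}
\begin{proof}
Fix a winning strategy of Player I. For $v \in Q^\N$, let $g(v)$ be the limit of his moves against the moves $\max\{v_n,-n\}$. If $v|n = w|n$, then the two runs share the move $y_n$, so $\rho(g(v),g(w)) \le 2^{2-n}$. Thus $g$ is continuous. Lemma \ref{l.key} applies to $f \circ g$ and gives a closed set $Z$. Lemma \ref{l.transfer}, applied to $g|_Z$, then gives the Cantor set.

Conversely, let $\iota : 2^\N \to C$ be a homeomorphism. By Theorem \ref{thm.main}, Player I has a winning strategy $\sigma$ in the game $\Gamma(f \circ \iota)$ on the binary tree. Choose $0 < k_0 < k_1 < \cdots$ so that $\iota(O(s))$ has diameter at most $2^{-n}$ whenever $|s| = k_n$. While playing $\Gamma_Y(f)$, Player I maintains an auxiliary run of $\Gamma(f \circ \iota)$ in which he follows $\sigma$. Before choosing $y_n$, he continues that run until $k_n$ digits $x|k_n$ have been produced, using $v_{n-1}$ for all new moves of Player II, where $v_{-1} = 0$. He then plays any $y_n \in \iota(O(x|k_n))$. These moves are legal and converge to $\iota(x)$. Each $v_n$ is used at least once and only finitely often in the auxiliary run, so the two runs have the same limit superior. Hence $f(\iota(x)) \ne \limsup v_n$.
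\end{proof}

\end{document}
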